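# Non-stable ends of manifolds and wild rays

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend Siebenmann's collaring theorem to ends that need be neither stable nor inward tame. In dimensions at least 6 we characterize the semistable ends that are obtained from an open collar by deleting one wild ray. If finitely many codimension two planes may also be deleted, the only remaining condition is finite generation of homology. In particular, every inward tame open manifold of dimension at least 6 is an open subset of a closed manifold.

## 1 Introduction

Siebenmann's thesis [Si] determines when a high-dimensional open manifold is the interior of a compact one. It requires a stable fundamental group at infinity, and so excludes such examples as the exotic universal covers of Davis [Da]. Guilbault and Tinsley [GT3] dealt with non-stable ends by weakening the conclusion. They characterized the manifolds that contain a *pseudo-collar* neighborhood of infinity. That theory, like its extension in [GT4], assumes inward tameness, and even an inward tame manifold need not be pseudo-collarable [GT2]. It also does not produce a compact manifold.

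In this paper we keep the genuine collar and instead enlarge the manifold slightly. A *ray* in a manifold is a closed subset, lying in the interior, that is homeomorphic to $[0,\infty)$. It may be wild. We say that $M$ is *collarable modulo a ray* if $M\approx M'-r$, where $r$ is a ray and $M'$ contains an open collar neighborhood of infinity $L\times[0,1)$.

**Theorem 1.1 (Ray Theorem).** *Let $M^n$ $(n\ge 6)$ be a one ended manifold with compact boundary and semistable fundamental group at infinity. Then $M$ is collarable modulo a ray if and only if some clean neighborhood of infinity $U_0$ has a regular cover $\widetilde U_0$, with finitely presented deck group $\pi$, such that*

1. *the cover is* perfect: *the groups $\pi_1(U)$, for connected clean neighborhoods of infinity $U\subset U_0$, map onto $\pi$, and the abelianized kernels form a pro-trivial system; and*
2. *the cover has* finite type: *$C_*(\widetilde U_0)$ is chain equivalent to a finite complex of finitely generated free $\mathbb Z\pi$-modules.*

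*In that case we may arrange that $\pi_1(L)\cong\pi$.*

A pseudo-collar satisfies (1) and (2), with $\widetilde U_0$ its universal cover. The theorem applies far more widely, since it does not ask the neighborhoods of infinity to be finitely dominated, or even to have finitely generated fundamental groups.

When $\pi$ is trivial we need no standing hypothesis on the end. An end is *nearly 1-movable* if every loop near infinity bounds, near infinity, a singular disk with holes whose other boundary curves are as far out as we please. Every semistable end has this property.

**Theorem 1.2.** *A one ended manifold $M^n$ $(n\ge6)$ with compact boundary is collarable modulo a ray, with $L$ simply connected, if and only if*

1. *$H_*(M;\mathbb Z)$ is finitely generated,*
2. *the first homology of $M$ at infinity is pro-trivial, and*
3. *the end of $M$ is nearly 1-movable.*

Codimension two planes allow us to dispose of both perfectness and the finiteness obstruction.

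**Theorem 1.3 (Structure Theorem).** *Let $M^n$ $(n\ge6)$ be a one ended manifold with compact boundary and semistable fundamental group at infinity. The following are equivalent.*

1. *The orientation double cover of $M$ has finitely generated homology.*
2. *$M$ is obtained from a collarable manifold by deleting a ray and then deleting finitely many disjoint, closed, locally flat copies of $\mathbb R^{n-2}$.*

For orientable $M$, condition (1) says only that $H_*(M;\mathbb Z)$ is finitely generated. Inward tame manifolds with compact boundary satisfy (1), and they are semistable by [GT2, Theorem 1.2]. So Theorem 1.3 applies to every inward tame end. This includes the non-pseudo-collarable ends of [GT2] and Siebenmann's tame ends with nonzero obstruction.

**Corollary 1.4.** *Let $M^n$ $(n\ge 6)$ be an open manifold with semistable ends whose orientation double cover has finitely generated homology. Then $M$ is homeomorphic to an open subset of a closed $n$-manifold. In particular, this holds for every inward tame open manifold of dimension at least 6.*

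Neither hypothesis can simply be omitted. An infinite connected sum of copies of $S^2\times S^{n-2}$ embeds in no closed $n$-manifold, because its intersection pairing has infinite rank. There are also contractible open $n$-manifolds that embed in no compact $n$-manifold; see Sternfeld [St] and Gu [Gu].

**Corollary 1.5.** *Let $M^n$ $(n\ge6)$ be an open manifold.*

1. *Suppose $M$ is semistable and homotopy equivalent to a connected finite complex of dimension at most $n-3$. Then $M\approx\operatorname{int}Q-r$, where $r$ is a ray, $Q$ is a compact manifold with $\pi_1(\partial Q)\cong\pi_1(Q)$, and $M\hookrightarrow Q$ is a homotopy equivalence.*
2. *Suppose $M$ is contractible. Then $M$ is the complement of an arc in $S^n$ if and only if its end is nearly 1-movable.*

Thus a closed aspherical manifold of dimension $n\geq 6$ whose fundamental group is semistable at infinity is covered by the complement of an arc in $S^n$. This includes hyperbolic and CAT(0) fundamental groups, for which the universal cover is inward tame (see [G]).

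**Remark 1.** Several ingredients come from earlier work.

- Producing an arc from the levels of a bicollared hypersurface is the idea that Ancel and Guilbault [AG] used to find arc spines of compact contractible manifolds. Our hypersurface is non-compact, and we fill in its end instead of collapsing it.
- The complex in Section 3 is a variant of a grope [Ca]. Daverman and Tinsley [DT] used related objects to perform the plus construction by decomposition methods.
- Near 1-movability is due to McMillan [Mc]. Its relation to local connectivity of one-point compactifications was studied by Dydak [Dy].
- For contractible $M$, an embedding in $S^n$ with cell-like complement can be assembled from [Dy] and the resolution of isolated singularities in [BL, CBL]. That route requires the end to have the homology of a sphere. Theorems 1.1–1.3 have no such restriction.

**Remark 2.** We do not prove that universal covers of closed aspherical manifolds are always semistable, a question discussed in [G]. Nor do we claim that the ray converges to a point of $L$. Dimension 5 is not treated.

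## 2 Definitions and terminology

### 2.1 Ends and their covers

The given manifold $M$ is assumed to be connected and PL. The conclusions, and the manifolds we construct, are topological. Homology has integer coefficients.

A *neighborhood of infinity* is a subset whose complement has compact closure. It is *clean* if it is a closed codimension 0 submanifold that misses $\partial M$ and has bicollared boundary. A one ended manifold has a cofinal sequence $U_0\supset U_1\supset\cdots$ of connected clean neighborhoods with connected boundaries.

A proper base ray turns the groups $\pi_1(U_j)$ into an inverse sequence. The end is *semistable* if, for each $j$, the images of the $\pi_1(U_m)$ in $\pi_1(U_j)$ are eventually constant. This does not depend on the base ray. The end is *nearly 1-movable* if for each $j$ there is $k$ such that, for every $m\ge k$, the image of $\pi_1(U_k)$ in $\pi_1(U_j)$ lies in the normal closure of the image of $\pi_1(U_m)$.

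A *$\pi$-cover at infinity* is a regular cover $\widetilde U_0\to U_0$ with finitely presented deck group $\pi$. We write $\widetilde S$ for the preimage of $S\subset U_0$. A *kernel loop* is a loop that lifts to a loop. The cover is perfect precisely when each connected clean $U\subset U_0$ has $\widetilde U$ connected and contains a clean $U'$ for which $H_1(\widetilde U')\to H_1(\widetilde U)$ is zero.

For a locally compact space $Y$, we write $Y^+=Y\cup\{\infty\}$ for the one-point compactification and $H_*^{lf}(Y)$ for locally finite homology. We write $H^*_\infty(Y)$ for the direct limit of the cohomology of the neighborhoods of infinity.

**Lemma 2.1.**

(a) *Finite type is unaffected by replacing $U_0$ with a smaller clean neighborhood. If $|\pi|\le2$, it is equivalent to finite generation of $H_*(\widetilde U_0)$.*

(b) *Let $r$ be a ray in an $n$-manifold $V$, and let $\widetilde V$ be any cover of $V$. Then $\widetilde V-\widetilde r\hookrightarrow\widetilde V$ is a homology isomorphism.*

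(c) *If $n\geq 3$, every loop in an $n$-manifold can be moved off a closed 1-dimensional subset by a small homotopy.*

*Proof.* (a) Nested clean neighborhoods differ by a compact manifold, whose chain complex relative to the inner frontier has finite type. In a short exact sequence of free complexes, if two terms have finite type then so does the third. If $|\pi|\le 2$, then $\mathbb Z\pi$ is Noetherian and $\widetilde K_0(\mathbb Z\pi)=0$, so the second statement follows from [Wa].

(b) By Alexander duality, $H_i(\widetilde V,\widetilde V-\widetilde r)\cong H_c^{n-i}(\widetilde r)$. This vanishes because $\widetilde r$ is a discrete union of rays.

(c) Such a subset is nowhere dense and separates no connected open set. ∎

### 2.2 Three classical theorems

**Theorem 2.2 (Siebenmann [Si], Wall [Wa]).** *Let $V^n$ $(n\ge6)$ be a one ended topological manifold with compact boundary and a $\pi$-cover at infinity of finite type. Suppose that each small connected clean neighborhood $U$ has $\widetilde U$ connected, and contains a neighborhood of infinity whose kernel loops all contract in $U$. Then $V$ has an open collar neighborhood of infinity $L\times[0,1)$ with $\pi_1(L)\cong\pi$.*

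To obtain this from the usual formulation, note that the hypotheses make the fundamental group at infinity stable and equal to $\pi$. By [Si] there are arbitrarily small clean neighborhoods with fundamental group $\pi$. They have finite homotopy type by Lemma 2.1(a) and [Wa], so the main theorem of [Si] applies. For the topological category see [KS].

**Theorem 2.3 (Hurewicz [Hu]; see also [Dy]).** *A finite-dimensional compact metric space is an ANR if it is locally connected, locally simply connected, and locally connected in integral Čech homology in all degrees.*

A space has the *disjoint disks property* if any two maps of $D^2$ into it can be approximated by maps with disjoint images.

**Theorem 2.4 (Quinn [Q], Edwards; see [Dav]).** *Let $Y$ be a connected, locally compact, finite-dimensional ANR homology $n$-manifold, $n\ge 6$. If $Y$ has the disjoint disks property and some nonempty open subset of $Y$ is a manifold, then $Y$ is a manifold.*

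## 3 An acyclic complex and the boundary of its neighborhood

Throughout this section, $M^n$ $(n\geq6)$ is one ended with compact boundary and has a perfect $\pi$-cover over $U_0$. We assume one of the following.

- **(S)** The end is semistable.
- **(T)** The group $\pi$ is trivial and the end is nearly 1-movable.

The first step is to gather the kernel loops onto a 2-complex whose end has the homology of a point.

**Proposition 3.1.** *There is a closed subpolyhedron $A\subset\operatorname{int}U_0$ of dimension at most 2, with a cofinal sequence of connected polyhedral neighborhoods of infinity $A=A_1\supset A_2\supset\cdots$, such that:*

(i) *$H_*(A)$ and $H^*_c(A)$ are finitely generated, $H^*_\infty(A)\cong H^*(\mathrm{point})$, $H_0^{lf}(A)=0$, and $H_i(A)\to H_i^{lf}(A)$ is an isomorphism for $i>0$.*

(ii) *The image of $\pi_1(A_{k+1})$ in $\pi_1(A_k)$ lies in the normal closure of the image of $\pi_1(A_{k+2})$.*

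(iii) *Every loop in $A$ is a kernel loop and is null-homologous in $M$.*

(iv) *For each connected clean $U\subset U_0$ and each sufficiently large $m$, there is a clean $U'\subset U$ whose kernel loops all lie in the normal closure of the image of $\pi_1(A_m)$ in $\pi_1(U)$.*

*Proof.* Choose a cofinal sequence of connected clean neighborhoods $U_j$ with connected boundaries and $U_{j+1}\subset\operatorname{int}U_j$, shrinking $U_0$ if necessary. Each $R_j=U_j-\operatorname{int}U_{j+1}$ is compact and connected. Since $\pi$ is finitely generated, we may take $U_{j+1}$ so small that $\widetilde R_j$ is connected. Form a base ray from points $v_j\in\partial U_j$ and paths in $R_j$ from $v_j$ to $v_{j+1}$. These properties persist under passage to a subsequence.

Put $G_j=\pi_1(U_j,v_j)$ and $K_j=\ker(G_j\to\pi)$. After passing to a subsequence we may assume:

- the image of $K_{j+1}$ in $K_j$ lies in $[K_j,K_j]$;
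- in case (S), $G_j$ and $G_{j+2}$ have the same image in $G_{j-1}$;
- in case (T), the image of $G_j$ in $G_{j-1}$ lies in the normal closure of the image of $G_{j+2}$.

Because $\pi$ is finitely presented, the kernel of $\pi_1(R_j\cup R_{j+1},v_j)\to\pi$ is normally generated by a finite set. In case (T), choose this set to generate the whole group. Let $Y_j\subset K_j$ be its image.

The connected sets $\widetilde R_k\cup\dots\cup\widetilde R_j$ and $\widetilde R_j\cup\widetilde R_{j+1}$ meet in the connected set $\widetilde R_j$. By Van Kampen's theorem and induction on $j$, we obtain the following.

$(*)$ The images of the $Y_j$ with $j\ge k$ have normal closure $K_k$ in $G_k$. In case (T) they generate $G_k$.

**Claim 1.** *There are finite sets $X_j$ $(j\geq1)$, with $Y_j\subset X_j\subset K_j$, such that each $x\in X_j$ with $j\ge2$ satisfies in $G_{j-1}$ a relation*
$$x=\prod_i g_i\,[a_i,b_i]\,g_i^{-1}.\tag{$\dagger$}$$
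*Here the $a_i$ and $b_i$ are words in $\bigcup_{l\ge j+1}X_l$, and the $g_i$ are words in $\bigcup_{l\ge j-1}X_l$.*

In case (T), take $X_j=Y_j$. In $G_{j-1}$, the element $x$ is a product of conjugates of elements of $G_{j+2}$. Each of those is a product of commutators in $G_{j+1}$. Now apply $(*)$ to $G_{j+1}$ and to $G_{j-1}$.

In case (S), start with $X_1=Y_1$ and $X_2=Y_2$ and proceed inductively. An element $x\in X_j$ agrees in $G_{j-1}$ with some $y\in G_{j+2}$, and necessarily $y\in K_{j+2}$. Write the image of $y$ as a product of commutators in $K_{j+1}$. Let $X_{j+1}$ consist of $Y_{j+1}$ and the entries of these commutators, for all $x\in X_j$. Then $(\dagger)$ holds with every $g_i=1$. This proves the claim.

Now build $A$ abstractly. Begin with $[1,\infty)$, and attach a circle at the integer $j$ for each $x\in X_j$. For each $x\in X_j$ with $j\ge2$, attach a 2-cell $e_x$ along the edge loop at $j-1$ that spells $(\dagger)$. A letter from $X_l$ is read by running along $[j-1,l]$, around the circle, and back. Since $e_x$ is attached at levels $\geq j-1$, the complex is locally finite. Its attaching maps are combinatorial, so it can be triangulated.

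Map $[1,\infty)$ along the base ray, the circles of level $j$ into $U_j$, and the cells of level $j$ into $U_{j-1}$. This gives a proper map $f\colon A\to\operatorname{int}U_0$. Let $A_k$ consist of $[k,\infty)$, the circles of level $\ge k$, and the 2-cells of level $\ge k+1$.

In cellular chains, $\partial e_x=x$. So the chain complex of $A_k$ is the direct sum of the complex of $[k,\infty)$, a copy of $\mathbb Z$ in degree 1 for each $x\in X_k$, and elementary acyclic complexes. The inclusion $A_{k+1}\subset A_k$ kills $H_1$. This gives (i).

The relations $(\dagger)$ for $j=k+1$ give (ii). All letters come from $K_1$, which maps into $[K_0,K_0]$, and this gives (iii). For (iv), take any $m$ with $U_m\subset U$, put $U'=U_m$, and use $(*)$.

Finally, general position changes $f$ by a proper homotopy in $\operatorname{int}U_0$ to a PL embedding. Such a homotopy preserves (iii). It preserves (iv) because the track of $A_m$ lies in $U$ when $m$ is large. ∎

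Triangulate $M$ so that $A$ is a full subcomplex whose closed star lies in $\operatorname{int}U_0$. Let $\tau\colon M\to[0,1]$ be the simplicial map that is $0$ on the vertices of $A$ and $1$ on all others. Put
$$\Sigma=\tau^{-1}(\tfrac12),\qquad E_0=\tau^{-1}[0,\tfrac13],\qquad E_1=\tau^{-1}[\tfrac23,1],\qquad N=\tau^{-1}[0,\tfrac23].$$
Then $\Sigma$ is an $(n-1)$-manifold. The join lines identify $\tau^{-1}[\frac13,\frac23]$ with $\Sigma\times[0,1]$, so that
$$M=E_0\cup(\Sigma\times[0,1])\cup E_1 .$$
They also give a proper retraction $p\colon N\to A$, which exhibits $N$ as the mapping cylinder of $p|_{\partial N}$. By (iii), $N$ is orientable and the $\pi$-cover is trivial over $N$.

Let $\Omega_k$ be nested open regular neighborhoods of the $A_k$ in $A$, forming a cofinal sequence. Put $T_k=\Sigma\cap p^{-1}(\Omega_k)$ and $\widehat T_k=T_k\cup\{\infty\}\subset\Sigma^+$.

**Proposition 3.2.**

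(a) *Each $T_k$ is connected, and $p$ induces an isomorphism $\pi_1(T_k)\cong\pi_1(\Omega_k)$.*

(b) *$H_*(\Sigma)$ and $H_c^*(\Sigma)$ are finitely generated, and $H^*_\infty(\Sigma)\cong H^*(S^{n-2})$.*

(c) *$\Sigma^+$ is a compact ANR, and $\Sigma^+\times\mathbb R$ is an $n$-manifold.*

*Proof.* (a) The set $p^{-1}(\Omega_k)$ deformation retracts to $\Omega_k$, while $p^{-1}(\Omega_k)-A$ deformation retracts to $T_k$. Since $A$ has codimension at least 3, deleting it changes neither $\pi_0$ nor $\pi_1$.

(b) Consider the exact sequence
$$\cdots\to H^j_c(N,\partial N)\to H^j(N,\partial N)\to H^j_\infty(N,\partial N)\to H^{j+1}_c(N,\partial N)\to\cdots .$$
Poincaré duality identifies the first map with $H_{n-j}(N)\to H^{lf}_{n-j}(N)$, and $p$ is a proper homotopy equivalence. By (i), $H^j_\infty(N,\partial N)$ is therefore $\mathbb Z$ for $j=n-1$ and is zero otherwise. Since $H^*_\infty(N)\cong H^*(\mathrm{point})$ and $\partial N\approx\Sigma$, the sequence of the pair gives $H^*_\infty(\Sigma)\cong H^*(S^{n-2})$.

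The groups $H^*_c(N)$ and $H^*_c(N,\partial N)$ are finitely generated, hence so is $H^*_c(\Sigma)\cong H_{n-1-*}(\Sigma)$.

(c) We verify the hypotheses of Theorems 2.3 and 2.4. The sets $\widehat T_k$ form a basis of path connected neighborhoods of $\infty$.

**Claim 2.** *Every loop in $\widehat T_{k+1}$ contracts in $\widehat T_k$.*

First suppose the loop misses $\infty$. By (a) and (ii), it bounds a singular disk with holes in $T_k$ whose other boundary curves lie in $T_{k+2}$. Treat each of those curves in the same way, and continue indefinitely. Send the points of the disk that are never filled in to $\infty$. The holes left after $i$ steps are mapped into $\widehat T_{k+i}$, so the resulting map is continuous.

Next suppose the loop passes through $\infty$ exactly once. It is then a proper line $\gamma\colon\mathbb R\to T_{k+1}$. Since the $T_m$ are connected, we may join $\gamma(-i)$ to $\gamma(i)$, for $i=1,2,\dots$, by paths in $T_{k+1}$ that tend to infinity. These paths divide the disk into a sequence of subdisks converging to a boundary point. The boundary loops of the subdisks miss $\infty$ and tend to it. Fill each by the first case, using the largest available index.

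In general, the preimage of $\Sigma$ is a union of open arcs in the circle. For each $m$, all but finitely many of them map into $T_m$. Use the second case, again with the largest available index, to fill the segment of the disk cut off by the chord of each arc. Send the chords and the rest of the disk to $\infty$. This proves the claim.

**Claim 3.** *$\Sigma^+$ is an ANR homology $(n-1)$-manifold.*

For a clean neighborhood of infinity $S\subset\Sigma$, the reduced Čech cohomology of $S^+$ is $H_c^*(S)$. It is finitely generated by (b). The direct limit of these groups is zero, so each $S$ contains an $S'$ for which $H_c^*(S)\to H_c^*(S')$ vanishes.

By the universal coefficient theorem, a composite of two such inclusions is zero on reduced Steenrod homology. It is then also zero on reduced Čech homology, which is a quotient. Together with Claim 2, this lets us apply Theorem 2.3, so $\Sigma^+$ is an ANR.

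Excision and local contractibility give $H^j(\Sigma^+,\Sigma)\cong\widetilde H^{j-1}_\infty(\Sigma)$. By (b), this is $\mathbb Z$ for $j=n-1$ and is zero otherwise. By universal coefficients, the local homology at $\infty$ is that of $\mathbb R^{n-1}$.

**Claim 4.** *$\Sigma^+\times\mathbb R$ has the disjoint disks property.*

Let $\Lambda=\{\infty\}\times\mathbb R$, and let $D\subset\mathbb R$ be dense. Given a singular disk, triangulate its domain finely. Since $\Lambda$ is nowhere dense and does not locally separate, we may move the 1-skeleton off $\Lambda$. Move the boundary of each 2-simplex a short distance in the $\mathbb R$ direction into a level $\Sigma^+\times\{t\}$ with $t\in D$. Then contract it in a small subset of that level. The resulting approximation meets $\Lambda$ only in $\{\infty\}\times D$.

Apply this to two singular disks, using disjoint dense sets. Their images now intersect in a compact subset of the manifold $\Sigma\times\mathbb R$, where general position separates them. This proves the claim.

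Theorem 2.4 now gives (c). ∎

## 4 Proof of Theorems 1.1 and 1.2

By Lemma 2.1(a), conditions (1) and (2) of Theorem 1.2 say that the trivial cover has finite type and is perfect. We may therefore prove both theorems together.

### 4.1 Sufficiency

Keep the notation of Section 3, and assume in addition that the cover has finite type. Define the compact metrizable space
$$X=E_0^+\cup(\Sigma^+\times[0,1])\cup E_1^+ ,$$
where $\Sigma^+\times\{i\}$ is identified with the corresponding closed subset of $E_i^+$. Then $M$ is open in $X$. Its complement is the arc $J=\{\infty\}\times[0,1]$, with endpoints $z_0$ and $z_1$. Set
$$M'=X-\{z_1\},\qquad r=J-\{z_1\}.$$
Thus $r$ is a closed copy of $[0,\infty)$ in $M'$, and $M=M'-r$. We must show that $M'$ is a collarable manifold. By Proposition 3.2(c), $X-\{z_0,z_1\}$ is a manifold with boundary $\partial M$. It remains to examine $X$ near $z_0$ and $z_1$.

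Let $\lambda\colon X\to[0,1]$ be the map that equals $i$ on $E_i^+$ and is the projection on $\Sigma^+\times[0,1]$. Call a connected open neighborhood of infinity $W\subset U_0$ *saturated*, of index $k$, if $W\cap N=p^{-1}(\Omega_k)$.

There are arbitrarily small saturated neighborhoods. Given a clean $U$, choose $k$ with $p^{-1}(\Omega_k)\subset\operatorname{int}U$. Delete the compact set $p^{-1}(A-\Omega_k)$ from $\operatorname{int}U$, and take the unbounded component.

For $W$ saturated of index $k$ and $0<t<1$, put
$$\begin{aligned}
F_0&=W\cap\lambda^{-1}[0,t), &\qquad B_0(W,t)&=F_0\cup\big(\widehat T_k\times(0,t)\big),\\
F_1&=W\cap\lambda^{-1}(t,1], & B_1(W,t)&=F_1\cup\big(\widehat T_k\times(t,1)\big).
\end{aligned}$$
The sets $B_i(W,t)$ are connected, and they form a basis of punctured neighborhoods of $z_i$. The set $F_0$ deformation retracts to $\Omega_k$. Both $F_1$ and $W-A$ deformation retract to $W\cap E_1$, so general position gives
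$$\pi_1(F_1)\xrightarrow{\ \cong\ }\pi_1(W).\tag{$\ddagger$}$$

**Claim 5.** *$M'$ is a manifold.*

We apply Theorem 2.2, with trivial group, to the end of $X-\{z_0,z_1\}$ at $z_0$.

Given $B_0(W,t)$, with $W$ of index $k$, choose a saturated $W'\subset W$ of index $m>k$. A loop in $B_0(W',t)$ can be moved off $J$ by Lemma 2.1(c). By Proposition 3.2(a), it can then be moved into $T_m\times\{t/2\}$. By Claim 2 it contracts in $\widehat T_k\times\{t/2\}\subset B_0(W,t)$. So the end is simply connected.

The set $Y=\lambda^{-1}[0,\frac12]-\{z_0\}$ is the union of two open subsets homotopy equivalent to $A$ and $\Sigma^+$, with intersection homotopy equivalent to $\Sigma$. Hence $H_*(Y)$ is finitely generated. A small clean neighborhood of the end differs from $Y$ by a compact ANR, so it too has finitely generated homology.

The end therefore has a collar $L_0\times[0,1)$ with $L_0$ simply connected. Take the direct limit of the Mayer–Vietoris sequences for the unions defining the sets $B_0(W,t)$. The reduced cohomologies of $\Omega_k$ and $\widehat T_k$ vanish in the limit, so
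$$\widetilde H^j(L_0)\cong\widetilde H^{j-1}_\infty(\Sigma).$$
By Proposition 3.2(b), $L_0$ is a homotopy $(n-1)$-sphere. The generalized Poincaré conjecture gives $L_0\approx S^{n-1}$. The union of the collar with $z_0$ is its one-point compactification, which is an $n$-ball. This proves the claim.

The $\pi$-cover is trivial over $N$. It therefore extends to a cover of $U_0\cup r$ that is trivial over the open set $\lambda^{-1}[0,1)$. The set $U_0\cup r$ is a clean neighborhood of infinity in the one ended manifold $M'$.

**Claim 6.** *The extended cover satisfies the hypotheses of Theorem 2.2.*

By Lemma 2.1(b), adding $r$ does not change the homology of the cover. The inclusion is thus a chain equivalence of free $\mathbb Z\pi$-complexes, and the extended cover has finite type. By $(\ddagger)$ and perfectness, the cover of each $B_1(W,t)$ is connected. So the same is true over each connected clean neighborhood of infinity.

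Now fix $B_1(W,t)$, with $W$ of index $k$. By Proposition 3.1(iv), there are $m>k$ and a saturated $W'\subset W$ whose kernel loops all lie in the normal closure of the image of $\pi_1(\Omega_m)$ in $\pi_1(W)$.

Let $\gamma$ be a kernel loop in $B_1(W',t)$, and move it off $J$, into $W'\cap F_1$. Fix $s\in(t,1)$. By Proposition 3.2(a), $\gamma$ is a product of conjugates of loops in $T_m\times\{s\}$, as an element of $\pi_1(W)$. By $(\ddagger)$, the same is true in $\pi_1(F_1)$. Claim 2 contracts each of those loops in $\widehat T_k\times\{s\}\subset B_1(W,t)$. Hence $\gamma$ contracts in $B_1(W,t)$, and the claim follows.

Theorem 2.2 now provides an open collar $L\times[0,1)$ in $M'$ with $\pi_1(L)\cong\pi$.

### 4.2 Necessity

Suppose $M=M'-r$. Let $Q=M'\cup L$ be the compact manifold obtained by closing the collar, and put $Z=L\cup r$. This set is compact and connected. The sets $O-Z$, where $O$ is a connected open neighborhood of $Z$ in $Q$, are cofinal neighborhoods of infinity in $M$.

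A terminal segment $r[a,\infty)$ lies in the interior of the collar. Define a retraction $q\colon Z\to L$ by projecting that segment along the collar and letting $q$ be constant on $r[0,a]$. Extend $q$ over a neighborhood $O_0$ of $Z$, and pull back the universal cover of $L$. This gives a $\pi$-cover at infinity for $M$, with $\pi=\pi_1(L)$.

Let $O\subset O_0$ be a connected open neighborhood of $Z$. Deleting the boundary component $L$ does not change its homotopy type. Together with Lemma 2.1(b), this gives
$$H_*(\widetilde{O-Z})\cong H_*(\widetilde O).$$
Since $\widetilde O$ contains $\widetilde L$, it is connected, and therefore so is $\widetilde{O-Z}$.

The inclusion $Z\hookrightarrow O$ is homotopic in $O$ to $q$. To see this, choose $b\ge a$ so that the collar lines from $r[b,\infty)$ to $L$ lie in $O$. Let $d\colon Z\to Z$ collapse $r[0,b]$ to $r(b)$. Then the inclusion is homotopic to $d$, then to $qd$ along the collar lines, and then to $q$.

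Since $O$ is an ANR, there is a smaller connected open neighborhood $O'$ of $Z$ whose inclusion into $O$ is also homotopic to $q$. Kernel loops in $O'$ therefore contract in $O$, and $H_1(\widetilde O')\to H_1(\widetilde O)$ is zero. So the cover is perfect.

If $U\subset O_0-Z$ is clean, then $U\cup Z$ is a compact manifold. As above, $\widetilde U\hookrightarrow\widetilde{U\cup Z}$ is a homology isomorphism. So the cover has finite type.

Finally, suppose $L$ is simply connected. Then every loop in $O'-Z$ bounds a singular disk in $O$. Given any smaller neighborhood $O''$ of $Z$, remove from the disk a small polyhedral neighborhood of the preimage of $Z$. The component containing the boundary is a disk with holes in $O-Z$, and its other boundary curves lie in $O''-Z$. Thus the end is nearly 1-movable. ∎

**Remark 3.** Here is an example that is not inward tame. Form a complex $A$ as in Proposition 3.1, with each letter equal to the commutator of two new letters at the next level. Embed $A$ properly in $\mathbb R^n$, and let $M$ be the interior of a regular neighborhood. Then $M$ is acyclic. Its fundamental group at infinity is the constant system on $\pi_1(A)$, which is perfect and not finitely generated. Theorem 1.1 applies with $\pi=1$.

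## 5 Proof of Theorem 1.3 and the corollaries

*Proof of Theorem 1.3.* Assume (2). The orientation double cover of a collarable manifold has finitely generated homology. By Alexander duality, this persists when the preimages of a ray and of finitely many planes are deleted. This gives (1).

Now assume (1). If some clean neighborhood of infinity is orientable, call it $U_0$ and use the trivial cover. Otherwise use the orientation double cover of any connected clean $U_0$. In either case $|\pi|\le 2$, and $P=\widetilde U_0$ is a one ended orientable manifold with compact boundary and finitely generated homology. Choose a cofinal sequence $U_j$, and let $G_j$ and $K_j$ be as in Section 3.

**Claim 7.** *The sequence $\{H_1(\widetilde U_j)\}$ is pro-isomorphic to a finitely generated group $H$, and $\varprojlim K_j\to H$ is onto.*

Put $C_j=P-\operatorname{int}\widetilde U_j$. Duality gives $H_i(P,\widetilde U_j)\cong H^{n-i}(C_j,\partial P)$.

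The simplicial chain complex of $(P,\partial P)$ is equivalent to a finitely generated free complex $F$. The image of $F$ is carried by some $C_j$. The chain homotopy, restricted to any $C_j$, is carried by a larger one. It follows that $\{H^*(C_j,\partial P)\}$ is pro-isomorphic to $H^*(F)$. The first assertion now follows from the exact sequences of the pairs $(P,\widetilde U_j)$.

The sequence $\{K_j\}$ is semistable. Indeed, if an element of $K_j$ is the image of an element of $G_m$, then the latter lies in $K_m$. Choose $j$ so that $H\to H_1(\widetilde U_j)$ is injective. Then choose $m$ so that $K_m$ and $\varprojlim K_i$ have the same image in $K_j$. Given $h\in H$, represent its component in $H_1(\widetilde U_m)$ by an element of $K_m$. Some element of $\varprojlim K_i$ has the same image in $K_j$, and that element maps to $h$. This proves the claim.

By Claim 7, a finite generating set of $H$ is represented by proper maps $S^1\times[0,\infty)\to\operatorname{int}U_0$ whose circles $\gamma_1,\dots,\gamma_k$ are kernel loops. By general position, we may take these maps to be disjoint PL embeddings.

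The $\gamma_i$ preserve orientation, so the normal block bundles are trivial. The annuli therefore have disjoint closed regular neighborhoods
$$N_i\approx S^1\times[0,\infty)\times\mathbb R^{n-2},$$
with frontiers $S^1\times\{0\}\times\mathbb R^{n-2}$. Put $M_0=M-\bigcup\operatorname{int}N_i$. Form $M_1$ by attaching a copy of $D^2\times\mathbb R^{n-2}$ to $M_0$ along each frontier. Since $D^2-\{0\}\approx S^1\times[0,\infty)$, deleting the $k$ planes $\{0\}\times\mathbb R^{n-2}$ from $M_1$ leaves a copy of $M$.

We compare the ends of $M$ and $M_1$. Let $W$ be an open neighborhood of infinity in $M_0$ that meets each frontier in $S^1\times(\mathbb R^{n-2}-\text{ball})$. It determines two further neighborhoods of infinity:

- one in $M$, obtained by attaching copies of $S^1\times(\text{half-space}-\text{half-ball})$;
- one in $M_1$, obtained by attaching copies of $D^2\times(\mathbb R^{n-2}-\text{ball})$.

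Both families are cofinal. All attachments are made along connected sets, so $M_0$ and $M_1$ are one ended and we may take $W$ connected. By Van Kampen's theorem, the first neighborhood has fundamental group $\pi_1(W)$. The second has fundamental group $\pi_1(W)/\langle\!\langle\gamma_1,\dots,\gamma_k\rangle\!\rangle$.

Thus the fundamental group at infinity of $M_1$ is a levelwise quotient of that of $M$, and so it is semistable. The $\pi$-cover extends over the planes. By Claim 7, killing the $\gamma_i$ makes its first homology pro-trivial, so the extended cover is perfect. Its homology is finitely generated by Mayer–Vietoris, so it has finite type by Lemma 2.1(a). Theorem 1.1, applied to $M_1$, gives (2). ∎

*Proof of Corollary 1.4.* The orientation double cover has finitely generated $H^1_c\cong H_{n-1}$, so $M$ has finitely many ends. Apply Theorem 1.3 to disjoint clean neighborhoods of these ends. This embeds $M$ as an open subset of the interior of a compact manifold, and hence of its double. ∎

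*Proof of Corollary 1.5.* Let $M$ be homotopy equivalent to a connected finite complex $F$ of dimension at most $n-3$. Use the universal cover $\widetilde M$, with $\pi=\pi_1(M)$.

Each compact submanifold $C\subset M$ lies in a larger one $C'$ such that the inclusion $C\hookrightarrow C'$ factors through $F$ up to homotopy. The restriction $H^{n-i}(C')\to H^{n-i}(C)$ therefore vanishes for $i\le2$, with coefficients in any local system on $M$. By duality, $\{H_i(\widetilde M,\widetilde U)\}$ is pro-trivial for $i\le 2$.

Since $\widetilde M$ is simply connected, the systems $\{\widetilde H_0(\widetilde U)\}$ and $\{H_1(\widetilde U)\}$ are pro-trivial. So $M$ is one ended and the cover is perfect. It has finite type because $C_*(\widetilde M)$ and $C_*(\widetilde M,\widetilde U)$ do.

Under the hypothesis of (1), or if $M$ is contractible and nearly 1-movable, Section 4.1 now gives $M=\operatorname{int}Q-r$ with $\pi_1(\partial Q)\cong\pi$. The map $\pi_1(M)\to\pi_1(Q)$ is onto by Lemma 2.1(c). It is injective because the universal cover of $M$ extends over $r$. By Lemma 2.1(b) and Whitehead's theorem, $M\hookrightarrow Q$ is a homotopy equivalence. This proves (1).

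If $M$ is contractible, then $Q$ is contractible with simply connected boundary, so $Q$ is an $n$-ball. In $(\operatorname{int}Q)^+\approx S^n$, the set $r\cup\{\infty\}$ is an arc with complement $M$. Conversely, deleting an endpoint of an arc in $S^n$ exhibits the complement of the arc as $\mathbb R^n$ minus a ray. Its end is nearly 1-movable by Section 4.2. This proves (2). ∎

## References

[AG] F D Ancel, C R Guilbault, *Compact contractible $n$-manifolds have arc spines $(n\ge5)$*, Pacific J. Math. 168 (1995) 1–10

[BL] J L Bryant, R C Lacher, *Resolving zero-dimensional singularities in generalized manifolds*, Math. Proc. Cambridge Philos. Soc. 83 (1978)

[Ca] J W Cannon, *The recognition problem: what is a topological manifold?*, Bull. Amer. Math. Soc. 84 (1978)

[CBL] J W Cannon, J L Bryant, R C Lacher, *The structure of generalized manifolds having nonmanifold set of trivial dimension*, in: Geometric topology, Academic Press (1979)

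[Da] M W Davis, *Groups generated by reflections and aspherical manifolds not covered by Euclidean space*, Ann. of Math. 117 (1983)

[Dav] R J Daverman, *Decompositions of manifolds*, Academic Press (1986)

[DT] R J Daverman, F C Tinsley, *A controlled plus construction for crumpled laminations*, Trans. Amer. Math. Soc. 342 (1994)

[Dy] J Dydak, *Local $n$-connectivity of quotient spaces and one-point compactifications*, in: Shape theory and geometric topology, Lecture Notes in Math. 870, Springer (1981)

[G] C R Guilbault, *Ends, shapes, and boundaries in manifold topology and geometric group theory*, arXiv:1210.6741

[GT2] C R Guilbault, F C Tinsley, *Manifolds with non-stable fundamental groups at infinity, II*, Geom. Topol. 7 (2003)

[GT3] C R Guilbault, F C Tinsley, *Manifolds with non-stable fundamental groups at infinity, III*, Geom. Topol. 10 (2006) 541–556

[GT4] C R Guilbault, F C Tinsley, *Noncompact manifolds that are inward tame*, arXiv:1509.00918

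[Gu] S Gu, *Contractible open manifolds which embed in no compact, locally connected and locally 1-connected metric space*, arXiv:1809.02628

[Hu] W Hurewicz, *Homotopie, Homologie und lokaler Zusammenhang*, Fund. Math. 25 (1935)

[KS] R C Kirby, L C Siebenmann, *Foundational essays on topological manifolds, smoothings, and triangulations*, Ann. of Math. Studies 88, Princeton Univ. Press (1977)

[Mc] D R McMillan Jr, *One-dimensional shape properties and three-manifolds*, in: Studies in topology, Academic Press (1975)

[Q] F Quinn, *Resolutions of homology manifolds, and the topological characterization of manifolds*, Invent. Math. 72 (1983); *An obstruction to the resolution of homology manifolds*, Michigan Math. J. 34 (1987)

[Si] L C Siebenmann, *The obstruction to finding a boundary for an open manifold of dimension greater than five*, PhD thesis, Princeton University (1965)

[St] R W Sternfeld, *A contractible open $n$-manifold that embeds in no compact $n$-manifold*, PhD thesis, University of Wisconsin–Madison (1977)

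[Wa] C T C Wall, *Finiteness conditions for CW-complexes*, Ann. of Math. 81 (1965); part II, Proc. Roy. Soc. London Ser. A 295 (1966)
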